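\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{letterlemma}{Lemma}
\renewcommand{\theletterlemma}{\Alph{letterlemma}}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\om}{\omega}
\newcommand{\omg}{\widehat{\omega}}
\newcommand{\nug}{\widehat{\nu}}
\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\hl}[1]{\lVert#1\rVert_{HL}}

\begin{document}

\title[Hilbert-type operator on Bergman spaces]{Hilbert-type operator on weighted Bergman spaces and Fourier restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hilbert operator, Bergman space, radial weight, Hardy--Littlewood inequality, Fourier restriction.}

\begin{abstract}
We study the Hilbert-type operator $H_\omega$ on the Bergman space $A^p_\nu$ for $2<p<\infty$ and arbitrary radial weights $\omega$ and $\nu$. We find an explicit moment condition which is always necessary for boundedness. It is sufficient under a packing hypothesis, and it is sufficient for all weights after a factor $\log^{1-2/p}n$ is inserted. If one of the weights is upper doubling, or if $\omega=\nu$, we prove that $H_\omega$ is bounded if and only if both weights are upper doubling and a Muckenhoupt type condition on their tails holds. Finally, we show that the gap in the general case contains the Fourier restriction problem: there is a weight $\nu$ for which the boundedness of $H_\omega$, as $\omega$ varies, is equivalent to restriction estimates for arbitrary finite sets of integers.
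\end{abstract}

\maketitle

\section{Introduction}

A radial weight is a non-negative function $\om\in L^1_{[0,1)}$ such that $\omg(r)=\int_r^1\om(s)\,ds>0$ for all $0\le r<1$. Its moments are $\om_x=\int_0^1r^x\om(r)\,dr$. Given a radial weight $\nu$, the Bergman space $A^p_\nu$ is formed by the analytic functions $f(z)=\sum_n\widehat f(n)z^n$ in the unit disc $\D$ with
$$
\nm{f}^p_{A^p_\nu}=2\int_0^1M_p^p(r,f)\,r\nu(r)\,dr<\infty,
$$
where $M_p(r,f)$ is the $L^p$ mean of $f$ on the circle of radius $r$. We write $\om\in\DD$, and call $\om$ upper doubling, if $\omg(r)\le C\omg(\frac{1+r}2)$ for all $0\le r<1$.

Pel\'aez and de la Rosa \cite{PdR} used the reproducing kernels $B^\om_t$ of $A^2_\om$ to define the Hilbert-type operator
$$
H_\om(f)(z)=\int_0^1f(t)\left(\frac1z\int_0^zB^\om_t(u)\,du\right)\om(t)\,dt
=\sum_{n=0}^\infty\frac{\int_0^1f(t)t^n\om(t)\,dt}{2(n+1)\om_{2n+1}}\,z^n .
$$
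For $\om=1$ this is the Hilbert matrix, which is bounded on the unweighted space $A^p$ exactly when $2<p<\infty$ \cite{Di}. We work in this range of exponents throughout. Boundedness of $H_\om$ on $A^p_\nu$ is understood to include the convergence of the integrals.

Assuming $\om\in\DD$, \cite[Theorem~4]{PdR} describes when $H_\om$ maps a Lebesgue space on $[0,1)$ into $A^p_\nu$. This gives a sufficient condition for boundedness on $A^p_\nu$, and extends a result of Pel\'aez and R\"atty\"a on the Hilbert matrix \cite{PR}. The problem on Hardy spaces was solved by Merch\'an, Pel\'aez and de la Rosa \cite{MPR}, who showed that there $\om\in\DD$ is necessary. The Bergman projection $P_\om$, whose parallel with $H_\om$ was pointed out in \cite[Section~5]{PdR}, is now also understood. Li and Wang \cite{LW} proved that for $p\ne2$ it is bounded on $L^p_\om$ if and only if $\om\in\DD$, and R\"atty\"a and Wang \cite{RW} characterized its boundedness on $L^p_\nu$ by one moment condition, for all pairs of radial weights.

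The purpose of this paper is to study $H_\om$ on $A^p_\nu$ in the same generality. Some notation is needed for the first result. Put $\N_0=\N\cup\{0\}$, and let $a=(a_n)_{n\in\N_0}$ be a positive log-convex sequence. An interval $I\subset\N_0$ is \emph{$a$-flat} if
$$
\max_{k\in I}a_k\rho^{-k}\le2\min_{k\in I}a_k\rho^{-k}\quad\text{for some }\rho>0.
$$
Let $\ell_a(n)$ be the largest integer $h\in[1,n+1]$ such that $\{k:|k-n|<h\}$ is $a$-flat. From now on
$$
a_n=\nu_{pn+1},\qquad b_n=\om_{2n+1},\qquad \ell=\ell_a,\qquad \ell_*=\min\{\ell_a,\ell_b\},
$$
$$
u_n=\frac{\ell_*(n)^{1-\frac2p}a_n^{1/p}}{(n+1)b_n},\qquad v_m=\frac1{\ell(m)^{1-\frac2p}a_m^{1/p}} .
$$
With $\frac1p+\frac1{p'}=1$, we define
\begin{equation}\label{eq:M}
\mathcal M_p(\om,\nu)=\sup_{N\in\N_0}\inf_{M\in\N_0}\frac1{\om_{N+M}}
\left(\sum_{n=0}^\infty(u_n\om_{n+M})^p\right)^{\frac1p}
\left(\sum_{m=0}^\infty(v_m\om_{N+m})^{p'}\right)^{\frac1{p'}}
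\end{equation}
and the packing constant
$$
K_p(\om,\nu)=1+\sup\left\{\frac{\#\{n\in I:\ell_b(n)\le h\}}h:\ I\text{ is $a$-flat},\ h\in\N\right\}.
$$

\begin{theorem}\label{th:main}
Let $2<p<\infty$ and let $\om$ and $\nu$ be radial weights.
\begin{itemize}
\item[(i)] With constants depending only on $p$,
$$
\mathcal M_p(\om,\nu)\lesssim\nm{H_\om}_{A^p_\nu\to A^p_\nu}\lesssim K_p(\om,\nu)^{1-\frac2p}\mathcal M_p(\om,\nu).
$$
\item[(ii)] Whatever the value of $K_p(\om,\nu)$, the operator $H_\om$ is bounded on $A^p_\nu$ if \eqref{eq:M} is finite with $u_n\log^{1-\frac2p}(n+2)$ in place of $u_n$.
\end{itemize}
\end{theorem}

So $\mathcal M_p(\om,\nu)<\infty$ characterizes boundedness whenever $K_p(\om,\nu)$ is finite. By Lemma~\ref{le:flat} below, this is the case if $\ell_a\lesssim\ell_b$. It covers every $\om\in\DD$ with an arbitrary $\nu$, and also rapidly decreasing pairs such as $\om(r)=e^{-\alpha/(1-r)}$ and $\nu(r)=e^{-\beta/(1-r)}$, for which both lengths are comparable to $(n+1)^{3/4}$. In the next three situations the answer can be written in terms of tail integrals.

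\begin{theorem}\label{th:doubling}
Let $2<p<\infty$ and let $\om$ and $\nu$ be radial weights such that $\om\in\DD$, or $\nu\in\DD$, or $\om=\nu$. Then $H_\om$ is bounded on $A^p_\nu$ if and only if $\om,\nu\in\DD$ and
\begin{equation}\label{eq:muck}
\sup_{0<r<1}\left(1+\int_0^r\frac{\nug(t)}{\omg(t)^p}\,dt\right)^{\frac1p}
\left(\int_r^1\left(\frac{\omg(t)}{(1-t)\nug(t)^{1/p}}\right)^{p'}dt\right)^{\frac1{p'}}<\infty .
\end{equation}
\end{theorem}

Condition \eqref{eq:muck} is the one in \cite[Theorem~4]{PdR} with $\om(t)$ replaced by $\omg(t)/(1-t)$. The case $\om=\nu$ gives a counterpart of the theorem of Li and Wang.

\begin{corollary}\label{co:one}
Let $2<p<\infty$ and let $\om$ be a radial weight. Then $H_\om$ is bounded on $A^p_\om$ if and only if $\om\in\DD$ and
$$
\int_r^1\frac{\omg(t)}{(1-t)^{p'}}\,dt\lesssim\frac{\omg(r)}{(1-r)^{p'-1}},\quad0\le r<1.
$$
\end{corollary}

In view of \cite{RW}, one might expect the packing constant and the logarithm in Theorem~\ref{th:main} to be defects of the proof. Our last result shows that they cannot both be dropped, and that here the parallel with $P_\om$ ends. For a finite set $\Lambda\subset\mathbb Z$, let $\mathcal R_p(\Lambda)$ be the best constant in
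\begin{equation}\label{eq:restr}
\Big\lVert\sum_{k\in\Lambda}c_ke^{ik\theta}\Big\rVert_{L^p(\mathbb T)}\le\mathcal R_p(\Lambda)\Big(\sum_{k\in\Lambda}|c_k|^p\Big)^{\frac1p}.
\end{equation}
By duality, it is the norm of the Fourier restriction operator from $L^{p'}(\mathbb T)$ to $\ell^{p'}(\Lambda)$.

\begin{theorem}\label{th:restriction}
Let $2<p<\infty$ and $\gamma_j\ge1$ for $j\in\N$. There exist radial weights $\om^0$ and $\nu$, and disjointly supported functions $\beta_{j,k}\ge0$, $1\le k\le j<\infty$, with the following property. For every choice of sets $\Lambda_j\subset\{1,\dots,j\}$,
$$
\om=\om^0+\sum_{j=1}^\infty\sum_{k\in\Lambda_j}\beta_{j,k}
$$
is a radial weight with $\mathcal M_p(\om,\nu)<\infty$, and $H_\om$ is bounded on $A^p_\nu$ if and only if
$$
\sup_j\frac{\mathcal R_p(\Lambda_j)}{\gamma_j}<\infty .
$$
\end{theorem}

Thus a criterion valid for all pairs of radial weights would have to decide \eqref{eq:restr} for all finite sets.

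The main tool is a Hardy--Littlewood inequality valid for every radial weight, in which $\ell(n)$ plays the role of $n+1$. Cutting a moment sequence into almost geometric pieces goes back to Lusky's decompositions, see \cite{HL}. This idea, the comparison of the measures $r^{pn}\nu(r)\,dr$ for different $n$, and Rubio de Francia's inequality are also used in \cite{RW}.

Section~\ref{sec:est} contains the estimates of moments and coefficients. Theorem~\ref{th:main} is proved in Section~\ref{sec:main}, Theorem~\ref{th:doubling} and its corollary in Section~\ref{sec:doubling}, and Theorem~\ref{th:restriction} in Section~\ref{sec:restriction}. We close with some comments in Section~\ref{sec:comments}.

We write $A\lesssim B$ if $A\le CB$ for some constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$. The constants depend only on $p$, except in Section~\ref{sec:doubling} and in the proof of Theorem~\ref{th:main}(ii), where they may depend on the weights.

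\section{Estimates of moments and coefficients}\label{sec:est}

We will use the following known results. The first one is part of \cite[Lemma~2.1]{Pe}.

\begin{letterlemma}\label{le:A}
A radial weight $\om$ belongs to $\DD$ if and only if $\om_x\lesssim\om_{2x}$ for $x\ge1$. In that case $\om_x\asymp\omg(1-\frac1x)$ for $x\ge1$.
\end{letterlemma}

Let $S_Ig$ denote the part of the Fourier or Taylor series of $g$ with frequencies in $I$.

\begin{letterlemma}\label{le:B}
Let $2<p<\infty$.
\begin{itemize}
\item[(i)] If $n_1,n_2,\dots$ are distinct integers, then $\nm{\sum_ic_ie^{in_i\theta}}_{L^p}^p\lesssim\sum_i|c_i|^pi^{p-2}$.
\item[(ii)] $\sum_I\nm{S_Ig}_{L^p}^p\lesssim\nm g_{L^p}^p$ for every family of disjoint intervals $I$.
\item[(iii)] $\nm{S_Ig}_{L^\infty}\lesssim|I|^{1/p}\nm g_{L^p}$ for every finite interval $I$.
\end{itemize}
\end{letterlemma}

Part (i) is Paley's theorem \cite[Chapter~XII, \S5]{Zy}, (ii) follows from the periodic form of Rubio de Francia's inequality \cite{RdF}, and (iii) is H\"older's inequality with the Dirichlet kernel.

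For $0\le h\le n$ write $\delta_a(n,h)=\log\big(a_{n-h}a_{n+h}/a_n^2\big)$.

\begin{lemma}\label{le:flat}
Let $a$ be a positive log-convex sequence.
\begin{itemize}
\item[(i)] $|\ell_a(n+1)-\ell_a(n)|\le1$, and $\#\{n\in I:\ell_a(n)\le h\}\le2h$ if $I$ is $a$-flat.
\item[(ii)] $\delta_a(n,h)\le\log4$ for $0\le h<\ell_a(n)$.
\item[(iii)] $\ell_a(n)\gtrsim(h+1)/(1+\delta_a(n,h))$ for $0\le h\le n$.
\end{itemize}
\end{lemma}

\begin{proof}
Subintervals of a flat interval are flat, which gives (i). Part (ii) holds because $\delta_a$ does not change when $a_k$ is multiplied by $\rho^{-k}$. As for (iii), subtract from $\log a_k$ a supporting line at $n$. The remainder is non-negative, and it is at most $\delta_a(n,i)$ on $[n-i,n+i]$. So this interval is flat if $\delta_a(n,i)\le\log2$. It remains to note that $\delta_a(n,i)\le\frac ih\delta_a(n,h)$ for $0<i\le h$, by convexity.
\end{proof}

The next lemma will be applied twice, once on $(0,1)$ and once on $\N_0$.

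\begin{lemma}\label{le:partition}
Let $dP_n=q_n\,d\sigma$, $n\in\N_0$, be probability measures on a subset of $\mathbb R$. Assume that $q_n>0$ and that $q_n/q_N$ is non-decreasing whenever $n\ge N$. Then for $\sigma$-almost every $x$ there is a partition of $\N_0$ into intervals $G_j(x)$, $j\in\mathbb Z$, some possibly empty, such that
\begin{itemize}
\item[(a)] $q_n(x)\le2q_N(x)$ for all $n,N\in G_j(x)$;
\item[(b)] $P_n\{x:n\in G_j(x)\}\le2^{-|j|}$ for all $n$ and $j$.
\end{itemize}
\end{lemma}

\begin{proof}
The numbers $\alpha_n=P_n(-\infty,x]$ and $\beta_n=P_n[x,\infty)$ are positive for almost every $x$, and $\alpha_n+\beta_n\ge1$. For $n\ge N$, averaging $q_n/q_N$ against $P_N$ over the two half-lines gives $\alpha_n\le\alpha_N$, $\beta_n\ge\beta_N$ and
\begin{equation}\label{eq:ratio}
\frac{\alpha_n}{\alpha_N}\le\frac{q_n(x)}{q_N(x)}\le\frac{\beta_n}{\beta_N}.
\end{equation}
Set
\begin{align*}
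G_j(x)&=\{n:\alpha_n\ge\tfrac12,\ 2^{-j-1}<\beta_n\le2^{-j}\},\quad j\ge0,\\
G_{-j}(x)&=\{n:\alpha_n<\tfrac12,\ 2^{-j-1}<\alpha_n\le2^{-j}\},\quad j\ge1.
\end{align*}
These sets are intervals, and on each of them $\alpha_n$ and $\beta_n$ vary by a factor of at most $2$. So (a) follows from \eqref{eq:ratio}. Part (b) holds because $\{x:\beta_n\le\varepsilon\}$ and $\{x:\alpha_n\le\varepsilon\}$ have $P_n$-measure at most $\varepsilon$.
\end{proof}

We can now prove the Hardy--Littlewood inequality.

\begin{lemma}\label{le:HL}
Let $2<p<\infty$ and let $\nu$ be a radial weight. Assume that $L:\N_0\to\N$ satisfies $\#\{n\in I:L(n)\le h\}\le Kh$ for all $a$-flat intervals $I$ and all $h\in\N$. Then
$$
\nm f^p_{A^p_\nu}\lesssim K^{p-2}\sum_{n=0}^\infty|\widehat f(n)|^pL(n)^{p-2}a_n .
$$
In particular,
\begin{equation}\label{eq:HL}
\nm f^p_{A^p_\nu}\lesssim\hl f^p:=\sum_{n=0}^\infty|\widehat f(n)|^p\ell(n)^{p-2}a_n .
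\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{le:partition} to $d\sigma=r\nu(r)\,dr$ and $q_n(r)=r^{pn}/a_n$. By (a), each $G_j(r)$ is $a$-flat. If its elements $n_1,n_2,\dots$ are listed so that $L(n_i)$ is non-decreasing, then $i\le KL(n_i)$. Hence Lemma~\ref{le:B}(i) gives
$$
M_p^p\big(r,S_{G_j(r)}f\big)\lesssim K^{p-2}\sum_{n\in G_j(r)}|\widehat f(n)|^pL(n)^{p-2}r^{pn}.
$$
By (b), the integral of the last sum with respect to $\sigma$ is at most $2^{-|j|}\sum_n|\widehat f(n)|^pL(n)^{p-2}a_n$. Now sum over $j$ using Minkowski's inequality. Finally, $L=\ell$ is admissible with $K=2$ by Lemma~\ref{le:flat}(i).
\end{proof}

Two estimates in the opposite direction are also needed. Let $L$ be either $\ell$ or $\ell_*$. Split $\N_0$ into consecutive intervals
$$
J=\{n,\dots,n+d-1\},\qquad d=\lceil L(n)/10\rceil,
$$
which we call \emph{$L$-cells}, and put $J^*=\{n-d+1,\dots,n+2d-2\}$. If $k\in J^*$, then $|k-n|<L(n)/5$. Therefore $L(k)\asymp d$ and $k+1\asymp n+1$ on $J^*$, by Lemma~\ref{le:flat}(i). It follows that the sets $J^*$ have bounded overlap, and that $J^*$ meets a bounded number of cells, all of length comparable to $d$. Moreover, every convex sequence $y_k\ge0$ satisfies
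\begin{equation}\label{eq:convex}
y_c\le\frac1d\sum_{k\in J^*}y_k,\quad c\in J,
\end{equation}
because $J^*$ contains the interval of length $2d-1$ centered at $c$.

\begin{lemma}\label{le:trace}
Let $2<p<\infty$, let $\nu$ be a radial weight and let $f\in A^p_\nu$.
\begin{itemize}
\item[(i)] There is a non-negative sequence $x$ such that $\nm x_{\ell^p}\lesssim\nm f_{A^p_\nu}$ and
$$
|f(t)|\le\sum_{m=0}^\infty x_mv_mt^m,\quad0\le t<1.
$$
\item[(ii)] If $\widehat f(k)\ge0$ for all $k$, then, with the sum taken over the $L$-cells,
$$
\sum_J\frac1{|J|}\Big(\sum_{k\in J}\widehat f(k)a_k^{1/p}\Big)^p\lesssim\nm f_{A^p_\nu}^p .
$$
\end{itemize}
\end{lemma}

\begin{proof}
Put $N_J=\nm{S_Jf}_{A^p_\nu}$. Lemma~\ref{le:B}(ii), applied on each circle, gives $\sum_JN_J^p\lesssim\nm f^p_{A^p_\nu}$.

Fix $J=\{n,\dots,n+d-1\}$, and let $\rho$ be a median of $dP_n=a_n^{-1}r^{pn+1}\nu(r)\,dr$. For every $k$ we have $a_k/a_n=\int r^{p(k-n)}\,dP_n\ge\frac12\rho^{p(k-n)}$. Using this also for $2n-k$, together with Lemma~\ref{le:flat}(ii), we get
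\begin{equation}\label{eq:geom}
a_k\asymp a_n\rho^{p(k-n)},\quad k\in J^*.
\end{equation}
The function $r^{-n}M_p(r,S_Jf)$ is non-decreasing, so $N_J^p\ge a_n\rho^{-pn}M_p^p(\rho,S_Jf)$. By Lemma~\ref{le:B}(iii),
\begin{equation}\label{eq:sup}
M_\infty(\rho,S_Jf)\lesssim d^{1/p}N_J\,\rho^na_n^{-1/p}.
\end{equation}
Part (ii) follows from \eqref{eq:geom} and \eqref{eq:sup} by evaluating $S_Jf$ at $\rho$.

For (i), take $L=\ell$. By the maximum principle, inside and outside the circle of radius $\rho$,
$$
|S_Jf(t)|\le M_\infty(\rho,S_Jf)\max\big\{(t/\rho)^n,(t/\rho)^{n+d-1}\big\}.
$$
Now \eqref{eq:convex} for $y_k=(t/\rho)^k$, \eqref{eq:geom} and \eqref{eq:sup} yield
$$
|S_Jf(t)|\lesssim d^{\frac1p-1}N_J\sum_{k\in J^*}a_k^{-1/p}t^k\asymp d^{-\frac1p}N_J\sum_{k\in J^*}v_kt^k .
$$
Since the $J^*$ have bounded overlap, a multiple of $x_k=\sum_{J:\,k\in J^*}|J|^{-1/p}N_J$ has the required properties.
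\end{proof}

\section{Hilbert-type operators on Bergman spaces}\label{sec:main}

We first relate \eqref{eq:M} to the matrix $\Gamma=(u_n\om_{n+m}v_m)_{n,m\ge0}$. The next lemma is a variant of Muckenhoupt's theorem on Hardy's inequality \cite{Mu}. It is only a tool here, and it holds for any positive sequences $u$ and $v$.

\begin{lemma}\label{le:matrix}
$\nm\Gamma_{\ell^p\to\ell^p}\asymp\mathcal M_p(\om,\nu)$.
\end{lemma}

\begin{proof}
Let $R_n=\big(\sum_m(v_m\om_{n+m})^{p'}\big)^{1/p'}$. If some $R_n$ is infinite, both sides are infinite. Otherwise put
$$
P_n(m)=\left(\frac{v_m\om_{n+m}}{R_n}\right)^{p'},\qquad W_n=(u_nR_n)^p .
$$
Since the moments are log-convex, the probabilities $P_n$ satisfy the hypothesis of Lemma~\ref{le:partition}. Moreover,
$$
(\Gamma x)_n=W_n^{\frac1p}\sum_mx_mP_n(m)^{\frac1{p'}},\qquad
\mathcal M_p^p=\sup_N\inf_M\sum_nW_n\left(\frac{P_n(M)}{P_N(M)}\right)^{p-1},
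$$
where $\mathcal M_p=\mathcal M_p(\om,\nu)$.

Given $N$, let $M$ be a median of $P_N$ and take $x=P_N^{1/p}$, which has norm one. Since $P_n/P_N$ is monotone, $(\Gamma x)_n\ge\frac12W_n^{1/p}(P_n(M)/P_N(M))^{1/p'}$. Hence $\mathcal M_p\le2\nm\Gamma$.

Conversely, assume $\mathcal M_p<\infty$. We claim that
\begin{equation}\label{eq:mass}
\sum_{n\in G_j(m)}W_n\le(4\mathcal M_p)^p\quad\text{for all $j$ and $m$.}
\end{equation}
Let $G$ be a finite subset of $G_j(m)$, and let $N\in G$ be a median of the masses $W_n$ on $G$. Choose $M$ with $\sum_nW_n(P_n(M)/P_N(M))^{p-1}\le(2\mathcal M_p)^p$. If $n\in G$ and $(n-N)(M-m)\ge0$, then
$$
\frac{P_n(M)}{P_N(M)}\ge\frac{P_n(m)}{P_N(m)}\ge\frac12 .
$$
Such $n$ carry at least half of the mass of $G$, and \eqref{eq:mass} follows.

Write $\Gamma=\sum_j\Gamma_j$, where $\Gamma_j$ keeps the entries with $n\in G_j(m)$. By H\"older's inequality and Lemma~\ref{le:partition}(b),
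$$
|(\Gamma_jx)_n|^p\le2^{-|j|(p-1)}W_n\sum_{m:\,n\in G_j(m)}|x_m|^p .
$$
Summing over $n$ and using \eqref{eq:mass}, we get $\nm{\Gamma_j}\le2^{2-|j|/p'}\mathcal M_p$, which is summable in $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We begin with the lower bound in (i). Let $x\ge0$ be finitely supported, and put $f=\sum_mx_mv_mz^m$ and $g=H_\om(f)$. Then $\nm f_{A^p_\nu}\lesssim\nm x_{\ell^p}$ by \eqref{eq:HL}, and
\begin{equation}\label{eq:Gx}
(\Gamma x)_n=2\ell_*(n)^{1-\frac2p}y_n,\qquad\text{where }y_n=\widehat g(n)a_n^{1/p}.
\end{equation}
Let $J$ be an $\ell_*$-cell of length $d$. The interval $J^*$ is both $a$-flat and $b$-flat. So there are $A,\tau>0$ such that
$$
y_k\asymp A\int_0^1f(t)(\tau t)^k\om(t)\,dt,\quad k\in J^*.
$$
The right-hand side is convex in $k$, and therefore \eqref{eq:convex} gives
$$
\sum_{n\in J}(\Gamma x)_n^p\lesssim\frac1d\Big(\sum_{k\in J^*}y_k\Big)^p .
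$$
Cover $J^*$ by cells and sum over $J$. By Lemma~\ref{le:trace}(ii),
$$
\nm{\Gamma x}_{\ell^p}\lesssim\nm g_{A^p_\nu}\lesssim\nm{H_\om}\nm x_{\ell^p},
$$
and the lower bound follows from Lemma~\ref{le:matrix}.

For the upper bound, assume $\mathcal M_p(\om,\nu)<\infty$. Let $f\in A^p_\nu$ and take $x$ from Lemma~\ref{le:trace}(i). Then
\begin{equation}\label{eq:major}
u_n\int_0^1|f(t)|t^n\om(t)\,dt\le(\Gamma x)_n,\quad n\in\N_0,
\end{equation}
so $H_\om(f)$ is well defined. By Lemma~\ref{le:flat}(i), $L=\ell_*$ satisfies the hypothesis of Lemma~\ref{le:HL} with $K=2K_p(\om,\nu)$. Consequently,
$$
\nm{H_\om(f)}_{A^p_\nu}\lesssim K_p(\om,\nu)^{1-\frac2p}\nm{\Gamma x}_{\ell^p},
$$
and Lemma~\ref{le:matrix} completes the proof of (i).

Under the hypothesis of (ii), $\Gamma$ is bounded, and hence so are its entries. Using this for $m=n\pm h$ with $h=\ell(n)-1$, together with Lemma~\ref{le:flat}(ii), we obtain
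$$
\om_{2n-h}\,\om_{2n+h}\lesssim(n+1)^4b_n^2 .
$$
The moments are decreasing and log-convex, so $\delta_b(n,\lfloor h/2\rfloor)\lesssim\log(n+2)$. Then Lemma~\ref{le:flat}(iii) gives
$$
\ell(n)\lesssim\ell_*(n)\log(n+2).
$$
By \eqref{eq:major}, $\hl{H_\om(f)}$ is therefore at most a constant times the $\ell^p$ norm of $\log^{1-2/p}(n+2)(\Gamma x)_n$. Now apply Lemma~\ref{le:matrix} to the modified sequence $u$, and use \eqref{eq:HL}.
\end{proof}

\section{Hilbert-type operators and doubling weights}\label{sec:doubling}

\begin{proof}[Proof of Theorem~\ref{th:doubling}]
Assume that $H_\om$ is bounded. We first show that $\om,\nu\in\DD$, testing on polynomials as in \cite{MPR}. For $N,M,L\in\N$, let $f=\sum_{M\le m<M+L}z^m$. Then $\nm f_{A^p_\nu}\lesssim L^{1/p'}a_M^{1/p}$. The coefficients of $H_\om(f)$ with $N\le n<N+L$ are at least $L\om_{N+M+2L}/(2(N+L)b_N)$. So Lemma~\ref{le:B}(iii), applied on each circle, yields
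\begin{equation}\label{eq:test}
\frac{\om_{N+M+2L}}{\om_{2N+1}}\lesssim\frac{N+L}L\left(\frac{\nu_{pM+1}}{\nu_{p(N+L)+1}}\right)^{\frac1p}.
\end{equation}
If $\nu\in\DD$, the choice $N=8L$, $M=4L$ gives $\om_{14L}\lesssim\om_{16L}$. If $\om\in\DD$, the choice $N=L$, $M=4L$ gives $\nu_{2pL+1}\lesssim\nu_{4pL+1}$. In both cases, iteration and Lemma~\ref{le:A} show that the other weight is in $\DD$.

Now let $\om=\nu$. As in \cite{LW}, we work with $s(x)=-\frac d{dx}\log\om_x$, which is non-increasing and tends to $0$. Since $p>2$, there are $\delta\in(0,1)$ and $c>1$ with $p(1-\delta)>2c$. For large $N$, put $E=\lfloor\delta N\rfloor$ and $N'=\lceil cN\rceil$, so that $p(N-E)\ge2N'$. Taking logarithms in \eqref{eq:test} with $M=N-E$ and $2L<E$, we get
$$
(E-2L)\,s(2N)\le(E+L)\,s(2N')+C+\log\frac NL .
$$
For $L=1$ this gives $s(2N)\le s(2N')+CN^{-1}\log N$. Iterating, we obtain $s(2N)\lesssim N^{-1}\log N$. Next take $L=\lfloor\varepsilon N\rfloor$ with $\varepsilon$ small. Then
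$$
s(2N)\le\vartheta s(2N')+\frac CN\quad\text{for some }\vartheta<c.
$$
We iterate again. The remainder tends to zero by the previous estimate, so $s(x)\lesssim1/x$ for $x\ge1$. Hence $\om\in\DD$ by Lemma~\ref{le:A}.

It remains to prove that for $\om,\nu\in\DD$ boundedness is equivalent to \eqref{eq:muck}. By Lemma~\ref{le:flat}(iii) with $h=\lfloor n/2\rfloor$, we have $\ell_a(n)\asymp\ell_b(n)\asymp n+1$, so $K_p(\om,\nu)<\infty$. By Theorem~\ref{th:main} and Lemma~\ref{le:matrix}, $H_\om$ is bounded if and only if $\Gamma$ is. Now
$$
u_n\asymp\frac{a_n^{1/p}}{(n+1)^{2/p}\om_n},\qquad v_m\asymp\frac{(m+1)^{\frac2p-1}}{a_m^{1/p}},\qquad\om_{n+m}\asymp\om_{\max\{n,m\}}.
$$
For $m<n$ the entries of $\Gamma$ are $\lesssim(n+1)^{-2/p}(m+1)^{2/p-1}$, and this part is bounded by Hardy's inequality. By Muckenhoupt's theorem \cite{Mu}, the part $m\ge n$ is bounded if and only if
$$
\sup_N\left(\sum_{n\le N}\frac{a_n}{(n+1)^2\om_n^p}\right)^{\frac1p}
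\left(\sum_{m\ge N}\frac{(m+1)^{p'-2}\om_m^{p'}}{a_m^{p'/p}}\right)^{\frac1{p'}}<\infty .
$$
By Lemma~\ref{le:A}, the terms with index $n$ are comparable to the integrals of the two integrands in \eqref{eq:muck} over $[1-\frac1{n+1},1-\frac1{n+2}]$. So this condition is equivalent to \eqref{eq:muck}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:one}]
Let $\om=\nu\in\DD$ and $x_j=2^{j(p'-1)}\omg(1-2^{-j})$. Then \eqref{eq:muck} reads
$$
\sup_k\Big(\sum_{j\le k}x_j^{1-p}\Big)^{\frac1p}\Big(\sum_{j\ge k}x_j\Big)^{\frac1{p'}}<\infty .
$$
This implies $\sum_{j\ge k}x_j\lesssim x_k$, which is the condition in the statement. Conversely, that condition gives $x_k\lesssim\vartheta^{k-j}x_j$ for $j\le k$ and some $\vartheta<1$. Then $\sum_{j\le k}x_j^{1-p}\lesssim x_k^{1-p}$, and \eqref{eq:muck} follows.
\end{proof}

\section{Hilbert-type operators and Fourier restriction}\label{sec:restriction}

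This section is devoted to the proof of Theorem~\ref{th:restriction}. We start from a pair of exponential weights. A thin ring added to $\nu$ turns a range of frequencies into a copy of $H^p$, and each thin ring added to $\om$ sends one point value of $f$ to a wave packet in that range.

\subsection*{Step 1. The weights}
With $s=\log\frac1r$, let $\om^0(r)=e^{-1/s}$ and $\nu^0(r)=e^{-p/(2s)}$. Throughout, $w=\sqrt{2n}$ and $w'=\sqrt{2m}$. Laplace's method gives
$$
\om^0_x=\sqrt\pi\,x^{-3/4}e^{-2\sqrt x}\big(1+O(x^{-1/2})\big),\quad x\ge1,
$$
and similarly for $\nu^0$. In particular,
\begin{equation}\label{eq:a0}
b^0_n:=\om^0_{2n+1}\asymp(n+1)^{-\frac34}e^{-2w},\qquad a^0_n:=\nu^0_{pn+1}\asymp(n+1)^{-\frac34}e^{-pw}.
\end{equation}

We will choose numbers $T_j$ with $T_{j+1}\ge4T_j$, each of them large in terms of $p$, $j$ and $\gamma_j$. When $j$ is fixed we drop it from the notation. Then $o(1)$ refers to $T=T_j\to\infty$, and is uniform in the other $T_i$ and in the sets $\Lambda_i$. Put
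$$
X=\log T,\qquad D=T^{3/2},\qquad\Delta=\lceil DX^{1/4}\rceil,\qquad\rho=e^{-1/T},
$$
and, for $0\le k\le j+1$,
$$
n_k=\left\lfloor\tfrac12\big(T+\sqrt{TX/2}\big)^2\right\rfloor+k\Delta,\qquad\xi_k=\sqrt{2n_k},\qquad\frac1{\tau_k}=\frac2{\xi_k}-\frac1T,\qquad t_k=e^{-1/\tau_k}.
$$
Then
\begin{equation}\label{eq:pos}
\begin{gathered}
\xi_k-T=(1+o(1))\sqrt{TX/2},\qquad\tau_k-T=(1+o(1))\sqrt{2TX},\\
\tau_{k+1}-\tau_k=(2+o(1))X^{1/4}\sqrt T .
\end{gathered}
\end{equation}
Let $\nu_j$ and $\beta_{j,k}$ be the multiples of the characteristic functions of $[\rho-T^{-10},\rho]$ and $[t_k-T^{-10},t_k]$ whose integrals are, respectively,
$$
\mathfrak a=T^{\frac{2p}3-\frac32}e^{-pT/2},\qquad
\mathfrak b_k=\gamma_j^{-1}T^{-\frac53}e^{\frac{T-\tau_k}2-\xi_k}=T^{-\frac76+o(1)}e^{-\tau_k}.
$$
The last equality follows from \eqref{eq:pos} and $\xi_k=\frac{\tau_k+T}2-\frac{(\tau_k-T)^2}{2(\tau_k+T)}$. Define $\nu=\nu^0+\sum_j\nu_j$, and let $\om$ be as in the theorem.

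The contributions of $\nu_j$ to $a_n$ and of $\beta_{j,k}$ to $b_n$ are at most
\begin{align}
\mathfrak a\rho^{pn}&=T^{-\frac32}e^{-pw}\exp\left(p\Big(\frac{2X}3-\frac{(w-T)^2}{2T}\Big)\right),\label{eq:nuj}\\
\mathfrak b_kt_k^{2n}&=T^{-\frac76+o(1)}e^{-2w}\exp\left(-\frac{(w-\tau_k)^2}{\tau_k}\right).\label{eq:betajk}
\end{align}
Call $\{n:T/2<w<2T\}$ the $j$-th window. The windows are disjoint. In the $j$-th one, the contribution of $\nu_j$ is comparable to \eqref{eq:nuj}. Outside it, \eqref{eq:nuj} and \eqref{eq:betajk} are smaller than $a_n^0$ and $b_n^0$ by a factor $O(e^{-c\max\{w,T\}})$. Hence
\begin{equation}\label{eq:psi}
a_n\asymp a^0_ne^{p\psi(n)},\qquad\psi(n)=\Big(\frac{2X}3-\frac{(w-T)^2}{2T}\Big)_+\ \text{ in the $j$-th window},
\end{equation}
with $\psi=0$ outside the windows. Of course $b_n\ge b^0_n$ for all $n$. For $n_0\le n\le n_{j+1}$ we have $(w-T)^2/(2T)=(\frac14+o(1))X$ and $(w-\tau_k)^2/\tau_k=(\frac12+o(1))X$, and therefore
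\begin{equation}\label{eq:range}
a_n\asymp\mathfrak a\rho^{pn}=T^{\frac{5p}{12}+o(1)}a_n^0,\qquad b_n=\big(1+O(T^{-1/7})\big)b^0_n .
\end{equation}

Since $\log a_n=-pw+O(\log(n+2))$, parts (ii) and (iii) of Lemma~\ref{le:flat} give
\begin{equation}\label{eq:ell}
\frac{(n+1)^{3/4}}{\log(n+2)}\lesssim\ell(n)\lesssim(n+1)^{3/4}\log(n+2).
\end{equation}
The same is true for any weight between $\nu^0$ and $\nu$. Likewise, if $n$ is in the $j$-th window and $a\asymp a^0$ within distance $\Delta/2$ of $n$, then $\ell_a(n)\lesssim D$. The same holds for $b$.

We decompose
$$
H_\om=H^0+\sum_j\sum_{k\in\Lambda_j}B_{j,k},
$$
by splitting $\om$ in the integrals $\int_0^1f(t)t^n\om(t)\,dt$ and keeping the denominators $b_n$.

\subsection*{Step 2. The part coming from $\om^0$}
We claim that $\hl{H^0f}\lesssim\nm f_{A^p_\nu}$. By Lemma~\ref{le:trace}(i) and $b_n\ge b_n^0$, it suffices to bound on $\ell^p$ the matrix
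$$
e_{n,m}=\left(\frac{\ell(n)}{\ell(m)}\right)^{1-\frac2p}\left(\frac{a_n}{a_m}\right)^{\frac1p}\frac{\om^0_{n+m}}{(n+1)b^0_n}.
$$
By \eqref{eq:a0}, \eqref{eq:psi} and \eqref{eq:ell},
$$
e_{n,m}\lesssim\left(\frac{n+1}{m+1}+\frac{m+1}{n+1}\right)^C\frac{\log^C(n+m+2)}{n+1}\,e^{\psi(n)-\psi(m)-Q},
$$
where $Q=\sqrt{2(w^2+w'^2)}-w-w'\ge(w-w')^2/(4\max\{w,w'\})$. Let us check that
\begin{equation}\label{eq:Q}
e^{\psi(n)-\psi(m)-\frac89Q}\lesssim(n+1)^{\frac5{21}}.
\end{equation}
We may assume that $\psi(n)>0$, with $n$ in the $j$-th window. If $|w'-T|>T/20$, then $Q\gtrsim T$ and \eqref{eq:Q} is clear. Otherwise write $w=T+2x\sqrt T$ and $w'=T+2y\sqrt T$. Then $\frac89Q\ge\frac45(x-y)^2$, and the exponent in \eqref{eq:Q} is at most
$$
\min\Big\{\frac{2X}3,2y^2\Big\}-2x^2-\frac45(x-y)^2\le\min\Big\{\frac{2X}3,2y^2\Big\}-\frac47y^2\le\frac{10X}{21}.
$$
This proves \eqref{eq:Q}, because $n\asymp T^2$.

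Now $\frac5{21}<\frac14$, and $Q\gtrsim\sqrt{n+m}$ if $n\ge2m$ or $m\ge2n$. Hence
$$
e_{n,m}\lesssim(n+m+1)^{-3/4}e^{-Q/18}.
$$
The right-hand side is symmetric and has bounded row sums, so the claim follows from Schur's test.

\subsection*{Step 3. Evaluation at the points $t_k$}
Put $E_k=T^{3/p}e^{\tau_k/2}$ and $\Phi_{j,k}(f)=f(t_k)/E_k$. We use the usual mean value argument for exponential weights, see \cite{Ol}. On the disc $U_{j,k}$ with center $t_k$ and radius $1/D$, Taylor's formula gives $\nu^0(|z|)\asymp e^{-p\tau_k}|z|^{-p\tau_k^2/2}$. So $|f|^p\nu^0$ is comparable there to a subharmonic function, and
$$
|f(z)|^p\lesssim E_k^p\int_{U_{j,k}}|f|^p\nu^0\,dA,\quad|z-t_k|\le T^{-2}.
$$
The discs $U_{j,k}$ are pairwise disjoint by \eqref{eq:pos}. This and Cauchy's estimate give
\begin{equation}\label{eq:Phi}
\sum_{j,k}|\Phi_{j,k}(f)|^p\lesssim\nm f^p_{A^p_\nu},\qquad
|f(t)-f(t_k)|\lesssim T^{-8}E_k\nm f_{A^p_\nu}\ \text{ on }\operatorname{supp}\beta_{j,k}.
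\end{equation}

Conversely, for each $j$ and $c\in\mathbb C^j$ there is a polynomial $f$ such that
\begin{equation}\label{eq:interp}
\Phi_{j,k}(f)=c_k\quad(1\le k\le j),\qquad\nm f_{A^p_\nu}\lesssim\nm c_{\ell^p}.
\end{equation}
Indeed, let
$$
f_k(z)=D^{\frac1p-1}\sum_{0\le m-\tau_k^2/2<D}(a^0_m)^{-1/p}z^m .
$$
These polynomials have disjoint spectra. By \eqref{eq:pos}, $\psi=0$ within distance $\Delta$ of them, so $\ell\lesssim D$ on them. Thus \eqref{eq:HL} gives $\nm{\sum_kc_kf_k}_{A^p_\nu}\lesssim\nm c_{\ell^p}$. For $m$ in the spectrum of $f_k$,
$$
(a_m^0)^{-1/p}t_l^m\asymp D^{1/p}e^{\tau_l/2}e^{-(w'-\tau_l)^2/(2\tau_l)}.
$$
Hence $\Phi_{j,k}(f_k)\asymp1$, while $\Phi_{j,l}(f_k)=o(1)$ for $l\ne k$. For large $T$, the matrix $(\Phi_{j,l}(f_k))$ therefore has an inverse of norm $\lesssim1$ on $\ell^p$, and \eqref{eq:interp} follows.

\subsection*{Step 4. The part coming from $\beta_{j,k}$}
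Let $I_k=\{n:|n-n_k|<\Delta/2\}$ and
$$
g_{j,k}(z)=\mathfrak a^{-1/p}D^{\frac1p-1}\sum_{n\in I_k}e^{-(n-n_k)^2/D^2}\left(\frac z\rho\right)^n .
$$
We claim that, for an absolute constant $c_0>0$,
\begin{equation}\label{eq:B}
\hl{B_{j,k}f-c_0\gamma_j^{-1}\Phi_{j,k}(f)g_{j,k}}=o(1)\nm f_{A^p_\nu}.
\end{equation}
Put $\kappa(n)=\mathfrak b_kE_kt_k^n/(2(n+1)b^0_n)$. By \eqref{eq:Phi}, the $n$-th coefficient of $B_{j,k}f$ is $O(\kappa(n)\nm f_{A^p_\nu})$ for every $n$. For $n\in I_k$, by \eqref{eq:range}, it equals
$$
\kappa(n)\big(\Phi_{j,k}(f)+O(T^{-1/7}\nm f_{A^p_\nu})\big).
$$
Completing squares, we find that in the $j$-th window
\begin{align}
\kappa(n)\,\mathfrak a^{1/p}\rho^n&\asymp\gamma_j^{-1}D^{\frac1p-1}e^{-(w-\xi_k)^2/\xi_k},\label{eq:k1}\\
\kappa(n)\,(a^0_n)^{1/p}&=T^{-\frac16+o(1)}D^{\frac1p-1}e^{-(w-\tau_k)^2/(2\tau_k)}.\label{eq:k2}
\end{align}
Outside this window, $\kappa(n)a_n^{1/p}\lesssim e^{-c\max\{w,T\}}$. Inside it, $a_n\lesssim a_n^0+\mathfrak a\rho^{pn}$ and $\ell(n)\lesssim DX$. Therefore
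$$
\sum_{n\notin I_k}\kappa(n)^p\ell(n)^{p-2}a_n\lesssim X^p\Big(e^{-c\sqrt X}+T^{-\frac p6+o(1)}\Big)=o(1).
$$
On $I_k$ we have $(w-\xi_k)^2/\xi_k=(n-n_k)^2/D^2+O(T^{-1/7})$. So the computation behind \eqref{eq:k1}, with the precise asymptotics of $b_n^0$, gives
$$
\kappa(n)=c_0\gamma_j^{-1}\widehat{g_{j,k}}(n)\big(1+O(T^{-1/7})\big),\quad n\in I_k.
$$
Since $\hl{g_{j,k}}\lesssim X$ by \eqref{eq:range} and \eqref{eq:ell}, the claim \eqref{eq:B} follows.

We need two more facts about these polynomials. First, \eqref{eq:HL} for the weight $\nu-\nu_j$, together with \eqref{eq:range} and \eqref{eq:ell}, gives
\begin{equation}\label{eq:off}
\nm{g_{j,k}}_{A^p_{\nu-\nu_j}}\le T^{-\frac5{12}+o(1)}.
\end{equation}
Second, for large $T$ and all $c\in\mathbb C^j$,
\begin{equation}\label{eq:packet}
\Big\lVert\sum_{k=1}^jc_kg_{j,k}\Big\rVert_{A^p_{\nu_j}}\asymp\nm P_{L^p(\mathbb T)},\qquad P(\theta)=\sum_{k=1}^jc_ke^{ik\theta}.
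\end{equation}
To see this, note that the $L^p$ means of a polynomial of degree at most $T^3$ are comparable on all circles in the support of $\nu_j$. On $|z|=\rho$, the sum in \eqref{eq:packet} equals $\mathfrak a^{-1/p}e^{in_0\theta}G(\theta)P(\Delta\theta)$, where
$$
G(\theta)=D^{\frac1p-1}\sum_{|l|<\Delta/2}e^{-l^2/D^2}e^{il\theta}.
$$
By Poisson summation and the Hausdorff--Young inequality, $G$ differs from $\sqrt\pi D^{1/p}e^{-D^2\theta^2/4}$ by $o(1)$ in $L^p(-\pi,\pi)$. Moreover, $\nm P_{L^\infty}\le j\nm P_{L^p}$, and the period of $P(\Delta\theta)$ is $o(1/D)$. Averaging over periods gives \eqref{eq:packet}.

\subsection*{Step 5. Conclusion}
Choose each $T_j$ so large that \eqref{eq:interp} and \eqref{eq:packet} hold, and that the $o(1)$ in \eqref{eq:B} and the norm in \eqref{eq:off} are at most $4^{-j}$. By Step~2 and \eqref{eq:B},
\begin{equation}\label{eq:S}
\hl{H_\om(f)-c_0Sf}\lesssim\nm f_{A^p_\nu},\qquad\text{where }Sf=\sum_j\gamma_j^{-1}\sum_{k\in\Lambda_j}\Phi_{j,k}(f)g_{j,k}.
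\end{equation}
So, by \eqref{eq:HL}, $H_\om$ is bounded on $A^p_\nu$ if and only if $S$ is. Regard $A^p_\nu$ as a subspace of the $\ell^p$-sum of the spaces $L^p_{\nu^0},L^p_{\nu_1},L^p_{\nu_2},\dots$ By \eqref{eq:off}, discarding all components of each $g_{j,k}$ except the one in $L^p_{\nu_j}$ changes $S$ by a bounded operator. Hence, by \eqref{eq:packet}, $S$ is bounded if and only if
$$
\sum_j\gamma_j^{-p}\Big\lVert\sum_{k\in\Lambda_j}\Phi_{j,k}(f)e^{ik\theta}\Big\rVert_{L^p(\mathbb T)}^p\lesssim\nm f^p_{A^p_\nu},\quad f\in A^p_\nu,
$$
with some constant. By \eqref{eq:Phi} and \eqref{eq:interp}, this is equivalent to $\sup_j\mathcal R_p(\Lambda_j)/\gamma_j<\infty$.

Finally, we show that $\mathcal M_p(\om,\nu)<\infty$. By \eqref{eq:range}, $\ell_*\le\ell_b\lesssim D$ on $I_k$, and thus
$$
\sum_n|\widehat{g_{j,k}}(n)|^p\ell_*(n)^{p-2}a_n\lesssim1 .
$$
The $g_{j,k}$ have disjoint spectra, so \eqref{eq:Phi} and \eqref{eq:S} give
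$$
\sum_n|\widehat{H_\om(f)}(n)|^p\ell_*(n)^{p-2}a_n\lesssim\nm f^p_{A^p_\nu}.
$$
Taking $f=\sum_mx_mv_mz^m$ as in \eqref{eq:Gx}, we see that $\Gamma$ is bounded. Lemma~\ref{le:matrix} finishes the proof. \hfill$\Box$

\section{Further comments}\label{sec:comments}

Theorems~\ref{th:main} and \ref{th:doubling} also hold for the sublinear operator $f\mapsto H_\om(|f|)$ considered in \cite{PdR}. Indeed, the upper bounds use only the moments of $|f|$, and all the test functions are non-negative on $[0,1)$.

Theorem~\ref{th:restriction} shows that boundedness depends on the arithmetic of the positions of the rings $\beta_{j,k}$. Take $\gamma_j=\log^{1/2-1/p}(j+2)$. If $\Lambda_j$ consists of the powers of $2$ not exceeding $j$, then $\mathcal R_p(\Lambda_j)\asymp(\#\Lambda_j)^{1/2-1/p}$, and $H_\om$ is bounded. If $\Lambda_j$ is an interval of the same cardinality, then $\mathcal R_p(\Lambda_j)\asymp(\#\Lambda_j)^{1-2/p}$, and $H_\om$ is unbounded although $\mathcal M_p(\om,\nu)<\infty$.

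Sets in higher dimensions are covered too. If $\Lambda\subset\mathbb Z^d$ is finite, the restriction constant of its image under $(k_1,\dots,k_d)\mapsto\sum_ik_iM^{i-1}$ tends to that of $\Lambda$ as $M\to\infty$. For the lattice points near a large sphere, \eqref{eq:restr} is the usual discretization of the $L^{p'}\to L^{p'}$ restriction estimate for the sphere.

We have not obtained a necessary and sufficient condition for every pair with $K_p(\om,\nu)=\infty$. Theorem~\ref{th:main}(ii) confines what is left to a logarithmic factor, and Theorem~\ref{th:restriction} shows that it contains the restriction problem. We do not know whether the exponent $1-\frac2p$ of the logarithm is optimal.

\end{document}
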